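\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{conj}[teo]{Conjecture}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Voct}{\operatorname{Vol}_{\mathrm{Oct}}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\qn}[1]{\langle #1\rangle}

\begin{document}

\title[The Volume Conjecture for universal hyperbolic links]{A product of cosines and the Volume Conjecture for universal hyperbolic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Costantino's theorem that the universal hyperbolic links in $\#_g S^2\times S^1$ satisfy the Extended Volume Conjecture. The summands of the relevant $6j$-symbol are the fourth powers of the coefficients of a polynomial whose value at $1$ is a product of cosines. No estimate of quantum factorials and no maximization is needed.
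\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Volume Conjecture of Kashaev \cite{K}, in the form given to it by Murakami and Murakami \cite{MM}, predicts that the $d$-colored Jones polynomial of a hyperbolic knot, evaluated at $e^{2\pi\sqrt{-1}/d}$, grows like $e^{d\Vol/2\pi}$, where $\Vol$ is the volume of the complement. In \cite{C1} Costantino extended the invariants and the conjecture to links in connected sums of copies of $S^2\times S^1$. He then proved the conjecture for the \emph{universal hyperbolic links} of \cite{CT}, now usually called fundamental shadow links.

The invariant of such a link is, up to normalization, a power of a single $6j$-symbol. Costantino rewrote its evaluation as a sum of fourth powers of quantum binomials. He estimated the summands by means of the uniform asymptotics of quantum factorials due to Garoufalidis and Le \cite{GL}, maximized the resulting combination of Lobachevsky functions, and bounded the upper and the lower limit separately. Van der Veen \cite{V} relies on this limit for augmented trivalent graphs. The later proofs in \cite{C2} and \cite[Appendix]{CGV} cover more general colors, and \cite{BDKY} treats another root of unity. They too find the largest summand and estimate its quantum factorials. Even when all the colors are equal, this method requires one to locate a maximum and to control Riemann sums of the unbounded function $\log(2\sin x)$.

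The proof given here estimates no individual summand. For $d=2k+1$ and $\zeta=e^{\pi\sqrt{-1}/d}$ we consider the polynomial
\begin{equation}\label{eq:F}
F(x)\doteq\prod_{i=1}^{k}\bigl(1+\zeta^{k+1-2i}x\bigr)=\sum_{j=0}^k a_jx^j
\end{equation}
and argue as follows:
\begin{enumerate}
\item the $a_j$ are positive, and the summands of the normalized $6j$-symbol evaluate to the numbers $a_j^4$;
\item hence their sum lies between $(F(1)/d)^4$ and $F(1)^4$;
\item $\log F(1)$ is $d/\pi$ times a Riemann sum of the smooth function $\log(2\cos\theta)$ on $[-\frac\pi4,\frac\pi4]$, whose integral is a quarter of the volume of the regular ideal octahedron.
\end{enumerate}
This gives the following (Theorem \ref{teo:vc} below, where the error is also bounded explicitly):

\begin{teo}[Costantino \cite{C1}]
Every universal hyperbolic link satisfies the Extended Volume Conjecture.
\end{teo}

The expression of the invariant through a sum of fourth powers is due to Costantino, and we derive it again from the definition. The expansion of \eqref{eq:F} is the classical finite $q$-binomial theorem (see \cite{GR}), whose standard proof we include. Our contribution is to replace the asymptotic analysis of the summands by the single evaluation $F(1)$; we have not found this argument in the literature. It is particular to the case of equal colors, and does not recover the more general results of \cite{C2,CGV,BDKY}.

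Section \ref{sec:recalls} recalls the two sides of the conjecture: the definition of the invariant, and the volume of the links, which we quote from \cite{CT} as \cite{C1} does. The proof occupies Sections \ref{sec:jones} and \ref{sec:vc}.

\section{Recalls on shadows and state sums}\label{sec:recalls}

Nothing in this section is new. We follow the normalizations of \cite{C1} and refer to \cite{Tu} for the theory of shadows.

\subsection{The Jones invariants}
A simple polyhedron $P$ consists of a singular set $\Sing(P)$, along whose edges three sheets meet, and of surfaces called \emph{regions}. Six sheets meet at each vertex. Once its regions $R$ carry suitable half-integers $\gl(R)$, the \emph{gleams}, $P$ thickens canonically to an oriented $4$-manifold $M$ which collapses onto $P$. We consider polyhedra for which $\partial P$ is a link. This link is then framed in $\partial M$, and $P$ is called a \emph{shadow} of $(\partial M,\partial P)$. Changing the framing changes only the gleams.

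A \emph{coloring} assigns an element of $\frac12\mathbb N$ to each region. It is \emph{admissible} if the three colors along each edge of $\Sing(P)$ have integer sum and satisfy the triangle inequalities. Put
\[
[n]\doteq\frac{t^{n/2}-t^{-n/2}}{t^{1/2}-t^{-1/2}},\qquad [n]!\doteq[1][2]\cdots[n],\qquad [0]!\doteq1,
\]
\[
\Delta(i,j,k)\doteq\sqrt{\frac{[i+j-k]!\,[i+k-j]!\,[j+k-i]!}{[i+j+k+1]!}}.
\]
A region $R$ of color $j$ has weight
\[
w(R)\doteq\bigl((-1)^{2j}[2j+1]\bigr)^{\chi(R)}\,t^{-j(j+1)\gl(R)}\,e^{2\pi\sqrt{-1}\,j\gl(R)}.
\]
Let $v$ be a vertex whose pairs of opposite sheets are colored $(i,l)$, $(j,m)$, $(k,n)$, so that its four edges carry the triples $\tau_1,\dots,\tau_4$ equal to $(i,j,k)$, $(i,m,n)$, $(j,l,n)$, $(k,l,m)$. Let $T_a$ be the sum of the entries of $\tau_a$, and let $Q_1,Q_2,Q_3$ be $i+j+l+m$, $i+k+l+n$, $j+k+m+n$. The weight of $v$ is the \emph{$6j$-symbol}
\begin{equation}\label{eq:6j}
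w(v)\doteq(\sqrt{-1})^{-2(i+j+k+l+m+n)}\prod_{a=1}^4\Delta(\tau_a)
\sum_{z=\max T_a}^{\min Q_b}\frac{(-1)^z[z+1]!}{\prod_{a}[z-T_a]!\,\prod_{b}[Q_b-z]!}.
\end{equation}

\begin{defi}[\cite{C1}]\label{defi:jones}
Let $L$ be a framed link in $N=\#_gS^2\times S^1$ and let $d\geq2$. Choose a shadow $P$ of $(N,L\cup B)$ which collapses onto a graph, where $B$ is an auxiliary link, possibly empty. The \emph{$d$-colored Jones invariant} is
\[
J_d(N,L)\doteq(-1)^{d-1}[d]^{g-1}\sum\ \prod_R w(R)\prod_v w(v).
\]
The sum is over the admissible colorings equal to $\frac{d-1}2$ on the regions meeting $L$ and to $0$ on those meeting $B$.
\end{defi}

\begin{rem}
The statement of the conjecture presupposes that $J_d$ is well defined, so we recall the reason, following \cite{C1}. Order the regions as they are met by the collapse. Each one either meets $\partial P$ or borders an edge whose other two sheets belong to earlier regions. The triangle inequalities then bound all the colors, so the sum is finite and is a rational function of a fractional power of $t$.

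For large $r$, the value of the sum at $t=e^{2\pi\sqrt{-1}/r}$ is therefore Turaev's state sum of level $r$. By \cite[Chapter X]{Tu}, this is the Reshetikhin--Turaev invariant of the colored link $(N,L)$, times a nonzero factor depending only on $r$, on $\chi(P)$, and on the signature and nullity of the intersection form of $M$. Here $\chi(P)=1-g$ and $H_2(M)=0$. Hence two choices of $P$ give rational functions which agree at infinitely many points, and so coincide.
\end{rem}

\subsection{Universal hyperbolic links}
Take a simple polyhedron whose singular set is a connected $4$-valent graph with $c\geq1$ vertices, and let $P$ be a regular neighborhood of the singular set in it. Then $P$ collapses onto a graph with $c$ vertices and $2c$ edges, so it is a shadow of a link $L=\partial P$ in $N=\#_{c+1}S^2\times S^1$.

\begin{defi}
A link obtained in this way is a \emph{universal hyperbolic link of complexity $c$}.
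\end{defi}

\begin{teo}[Costantino--Thurston \cite{CT}]\label{teo:CT}
If $L\subset N$ is a universal hyperbolic link of complexity $c$, then $N\setminus L$ has a complete hyperbolic metric of volume $\Vol(L)=2c\Voct$, where $\Voct$ is the volume of the regular ideal octahedron.
\end{teo}

\section{The Jones invariants of universal hyperbolic links}\label{sec:jones}

We write $\ev_d$ for the evaluation at $t=e^{2\pi\sqrt{-1}/d}$, with $t^{1/2}=\zeta=e^{\pi\sqrt{-1}/d}$, and set
\[
\qn n\doteq\ev_d([n])=\frac{\sin(n\pi/d)}{\sin(\pi/d)}.
\]
This number is positive for $0<n<d$, and
\begin{equation}\label{eq:sym}
\qn{d-n}=\qn n,\qquad \qn{d+n}=\qn{2d-n}=-\qn n.
\end{equation}

\begin{lemma}\label{lem:binomial}
Let $d=2k+1\geq3$. The coefficients of the polynomial \eqref{eq:F} satisfy
\[
a_0=1,\qquad a_j=\frac{\qn{k+1-j}}{\qn j}\,a_{j-1}\quad(1\leq j\leq k).
\]
In particular they are positive real numbers.
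\end{lemma}

\begin{proof}
Both $(1+\zeta^{-k}x)F(\zeta x)$ and $(1+\zeta^{k}x)F(\zeta^{-1}x)$ equal $\prod_{i=0}^k(1+\zeta^{k-2i}x)$. Comparing their coefficients of $x^j$ gives
\[
(\zeta^j-\zeta^{-j})\,a_j=(\zeta^{k+1-j}-\zeta^{-(k+1-j)})\,a_{j-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:value}
Let $L\subset N$ be a universal hyperbolic link of complexity $c$, with any framing. If $d$ is even, then $J_d(N,L)=0$. If $d=2k+1\geq 3$, then $J_d(N,L)$ has no pole at $e^{2\pi\sqrt{-1}/d}$ and
\[
|\ev_d(J_d(N,L))|=\Bigl(\sum_{j=0}^k a_j^4\Bigr)^{c}.
\]
\end{prop}

\begin{proof}
We use the shadow $P$ which defines $L$. Each of its regions is an annulus meeting $L$, so the only possible coloring is the constant one, of value $\frac{d-1}2$. It is admissible exactly when $3\frac{d-1}{2}$ is an integer, that is, when $d$ is odd. This settles the case of even $d$.

Let $d=2k+1$. Since $\chi(R)=0$, each $w(R)$ has modulus $1$ on $|t|=1$. Since $g-1=c$, the invariant is the product of these weights and of $([d]\,w(v))^c$, where $w(v)$ is the $6j$-symbol with all colors equal to $k$. In \eqref{eq:6j} we have $T_a=3k$ and $Q_b=4k$. Putting $z=3k+j$, we get
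\[
[d]\,w(v)=\sum_{j=0}^k s_j,\qquad
s_j\doteq(-1)^{k+j}\,\frac{[d]\,[k]!^6}{[3k+1]!^2}\cdot\frac{[3k+1+j]!}{[j]!^4\,[k-j]!^3}.
\]
Now $[3k+1]!=[k]!\,[d]\prod_{n=1}^k[d-n][d+n]$ and $3k+1+j=2d-(k+1-j)$, so
\[
s_0=\prod_{n=1}^k\frac{-[n]^2}{[d-n][d+n]},\qquad
\frac{s_j}{s_{j-1}}=\frac{-[2d-(k+1-j)]\,[k+1-j]^3}{[j]^4}.
\]
None of these denominators vanishes under $\ev_d$. By \eqref{eq:sym} and Lemma \ref{lem:binomial}, the first expression evaluates to $1$ and the second to $(a_j/a_{j-1})^4$. Hence each $s_j$ is regular at $e^{2\pi\sqrt{-1}/d}$ and $\ev_d(s_j)=a_j^4$.
\end{proof}

\section{The Volume Conjecture for universal hyperbolic links}\label{sec:vc}

\begin{conj}[Extended Volume Conjecture \cite{C1}]
For a framed hyperbolic link $L$ in $N=\#_gS^2\times S^1$,
\[
\lim_{d\to\infty}\frac1d\log|\ev_d(J_d(N,L))|=\frac{\Vol(L)}{2\pi},
\]
where $d$ ranges over the integers for which $J_d(N,L)$ is not identically zero and has no pole at $e^{2\pi\sqrt{-1}/d}$.
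\end{conj}

\begin{teo}\label{teo:vc}
The conjecture holds for every universal hyperbolic link $L\subset N$. More precisely, the integers $d$ over which the limit is taken are the odd $d\geq3$, and if $L$ has complexity $c$, then each of them satisfies
\[
\left|\frac1d\log|\ev_d(J_d(N,L))|-\frac{\Vol(L)}{2\pi}\right|\leq\frac{4c\,(1+\log d)}{d}.
\]
\end{teo}

The proof needs one estimate. Recall from \cite{Mi} that the Lobachevsky function $\Lambda(x)=-\int_0^x\log|2\sin u|\,du$ is odd and $\pi$-periodic, and that an ideal tetrahedron with angles $\alpha,\beta,\gamma$ has volume $\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)$. The octahedron splits into four tetrahedra with angles $\frac\pi2,\frac\pi4,\frac\pi4$, so $\Voct=8\Lambda(\frac\pi4)$. For $f(\theta)\doteq\log(2\cos\theta)$ it follows that
\begin{equation}\label{eq:integral}
\int_{-\pi/4}^{\pi/4}f(\theta)\,d\theta=\Lambda\Bigl(\frac\pi4\Bigr)-\Lambda\Bigl(\frac{3\pi}4\Bigr)=2\Lambda\Bigl(\frac\pi4\Bigr)=\frac{\Voct}4.
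\end{equation}

\begin{lemma}\label{lem:cosines}
For $d=2k+1\geq3$ we have $\bigl|\log F(1)-\frac{d}{4\pi}\Voct\bigr|\leq1$.
\end{lemma}

\begin{proof}
Let $\theta_i=(k+1-2i)\frac{\pi}{2d}$ for $1\leq i\leq k$. Since $F(1)>0$,
\[
F(1)=\prod_{i=1}^k\bigl|1+e^{2\sqrt{-1}\,\theta_i}\bigr|=\prod_{i=1}^k2\cos\theta_i,
\qquad\text{so}\qquad \log F(1)=\sum_{i=1}^kf(\theta_i).
\]
The $\theta_i$ are the midpoints of $k$ consecutive intervals of length $\frac\pi d$. These fill $[-\frac\pi4,\frac\pi4]$ except for two end pieces of total length $\frac\pi{2d}$. On $[-\frac\pi4,\frac\pi4]$ we have $|f|\leq1$ and $|f'|=|\tan|\leq1$. Hence the Riemann sum $\frac\pi d\sum_if(\theta_i)$ differs from the integral \eqref{eq:integral} by at most
\[
k\cdot\frac14\Bigl(\frac\pi d\Bigr)^2+\frac\pi{2d}\leq\Bigl(\frac\pi8+\frac12\Bigr)\frac\pi d<\frac\pi d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:vc}]
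By Proposition \ref{prop:value}, the limit is taken over the odd $d=2k+1\geq3$. The numbers $a_0,\dots,a_k$ are positive, there are at most $d$ of them, and their sum is $F(1)$. Therefore
\[
\Bigl(\frac{F(1)}d\Bigr)^4\leq\sum_{j=0}^ka_j^4\leq F(1)^4.
\]
By Proposition \ref{prop:value} again, $\log|\ev_d(J_d(N,L))|$ is within $4c\log d$ of $4c\log F(1)$. By Lemma \ref{lem:cosines} and Theorem \ref{teo:CT}, the latter is within $4c$ of $\frac{d}{\pi}\,c\Voct=\frac d{2\pi}\Vol(L)$. Dividing by $d$ finishes the proof.
\end{proof}

\begin{rem}
The roots of $F$ are evenly spread over a half circle. Polynomials of this kind are familiar from the study of norms of factors of polynomials: Boyd's sharp constant $1.79162\ldots$ in \cite{Bo} is $e^{\Voct/2\pi}$, which by Lemma \ref{lem:cosines} is the limit of $F(1)^{1/k}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BDKY} G. Belletti, R. Detcherry, E. Kalfagianni, T. Yang, \emph{Growth of quantum $6j$-symbols and applications to the volume conjecture}, J. Differential Geom. \textbf{120} (2022), 199--229.

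\bibitem{Bo} D. W. Boyd, \emph{Two sharp inequalities for the norm of a factor of a polynomial}, Mathematika \textbf{39} (1992), 341--349.

\bibitem{C1} F. Costantino, \emph{Colored Jones invariants of links in $S^3\#_kS^2\times S^1$ and the Volume Conjecture}, arXiv:math/0510048.

\bibitem{C2} F. Costantino, \emph{$6j$-symbols, hyperbolic structures and the volume conjecture}, Geom. Topol. \textbf{11} (2007), 1831--1854.

\bibitem{CGV} F. Costantino, F. Gu\'eritaud, R. van der Veen, \emph{On the volume conjecture for polyhedra}, arXiv:1403.2347.

\bibitem{CT} F. Costantino, D. P. Thurston, \emph{$3$-manifolds efficiently bound $4$-manifolds}, J. Topol. \textbf{1} (2008), 703--745.

\bibitem{GL} S. Garoufalidis, T. T. Q. Le, \emph{Asymptotics of the colored Jones function of a knot}, Geom. Topol. \textbf{15} (2011), 2135--2180.

\bibitem{GR} G. Gasper, M. Rahman, \emph{Basic Hypergeometric Series}, Cambridge University Press, 1990.

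\bibitem{K} R. M. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. \textbf{39} (1997), 269--275.

\bibitem{Mi} J. Milnor, \emph{Hyperbolic geometry: the first 150 years}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 9--24.

\bibitem{MM} H. Murakami, J. Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. \textbf{186} (2001), 85--104.

\bibitem{Tu} V. G. Turaev, \emph{Quantum Invariants of Knots and $3$-Manifolds}, de Gruyter Studies in Mathematics 18, 1994.

\bibitem{V} R. van der Veen, \emph{The volume conjecture for augmented knotted trivalent graphs}, Algebr. Geom. Topol. \textbf{9} (2009), 691--722.

\end{thebibliography}

\end{document}
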